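\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Cusps in deformations of plane curve singularities\\
and a local Bogomolov--Miyaoka--Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eo}{e_{\mathrm{orb}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We estimate how many ordinary cusps can merge into one singular point of a plane
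curve. For the singularity $x^p+y^q$ the maximal number is $(\gamma+o(1))pq$ as
$p,q\to\infty$, where
$0.3055<\frac{11}{36}\le\gamma\le\frac{125+\sqrt{73}}{432}<0.3092$.
The upper bound comes from a local orbifold Bogomolov--Miyaoka--Yau inequality,
which holds for every deformation of every plane curve singularity and for every
rational weight of the curve in $(0,1]$. The lower bound comes from an explicit
construction, which also yields symplectic plane curves of degree $d$ with
$\frac{11}{36}d^2-O(d)$ cusps.
\end{abstract}

\section*{Introduction}

Singular curves are usually counted by letting them degenerate. Ganor and
Shustin \cite{GaS} counted curves with nodes and one cusp, in any degree and
genus, by listing the tropical fragments in which the cusp can end up. When
there are several cusps, many of them may run into the same singular point of
the limit curve. This leads to an old question of singularity theory (see the
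survey \cite{GrS}): how many cusps can a given singular point absorb?

Our \emph{aim} is to answer this question for the singularities $x^p+y^q$ with
large $p,q$, up to a relative error below $1.2\%$, and to obtain a restriction
valid for all deformations of all plane curve singularities. The results are:
\begin{itemize}
\item Theorem \ref{tA} - lower and upper bounds for the number of cusps (proved
in Sections \ref{sec-up} and \ref{sec-con}).
\item Theorem \ref{tB} - a one-parameter family of semicontinuous invariants of
plane curve singularities (see also Theorems \ref{t-sp} and \ref{t-gl}).
\item Theorem \ref{tC} - symplectic plane curves with many cusps.
\end{itemize}

By a singularity we mean a reduced germ of a complex plane curve. We write
$S\to S_1+\dots+S_r$ if the miniversal deformation of $S$ has fibers, arbitrarily
close to the central one, with $r$ distinct singular points analytically
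equivalent to $S_1,\dots,S_r$. Further singular points are allowed. Let $K(p,q)$
be the largest $k$ such that $\{x^p+y^q=0\}\to kA_2$, and put
$$\gamma_+=\frac{125+\sqrt{73}}{432}=0.30912\ldots$$

\begin{theorem}\label{tA}
\begin{enumerate}
\item[(i)] For all $p,q\ge72$,
$$\frac{11}{36}\,pq-8(p+q)\ \le\ K(p,q)\ <\ \gamma_+\,pq .$$
The right inequality holds for all $p,q\ge1$. The ratio $K(p,q)/pq$ has a limit
$\gamma$ as $p,q\to\infty$, and $\frac{11}{36}\le\gamma\le\gamma_+$.
\item[(ii)] Let $S$ be any singularity of multiplicity at least $7$, and let
$m_1,m_2,\dots$ be its multiplicities at the points blown up in the minimal
embedded resolution. If $S\to kA_2$, then $k<\gamma_+\sum_jm_j^2$.
\end{enumerate}
\end{theorem}

The constant $\gamma_+$ is the one in Langer's bound for cusps of projective
plane curves \cite{La}. That bound does not apply to deformations of germs. A
deformation of $x^d+y^d$ may involve monomials of degree greater than $d$, and
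then its fibers are not curves of degree $d$. To obtain a local inequality we
attach to a singularity $S=(C,z)$ and a rational number $0<\alpha\le1$ the number
\begin{equation}\label{e-nu}
\nu_\alpha(S)=\alpha\mu(S)+1-\alpha-e_\alpha(S)-\tfrac13v_\alpha(S).
\end{equation}
Here $\mu$ is the Milnor number. If the pair $(\C^2,\alpha C)$ is log canonical at
$z$, then $e_\alpha$ is its local orbifold Euler number and $v_\alpha=0$. Otherwise
$e_\alpha=0$, and $v_\alpha$ is the volume of the pair, which is read off the
resolution graph (see Section \ref{sec-def}).

\begin{theorem}\label{tB}
If $S\to S_1+\dots+S_r$, then for every rational $0<\alpha\le1$
$$\nu_\alpha(S_1)+\dots+\nu_\alpha(S_r)\le\nu_\alpha(S).$$
\end{theorem}

The idea of the proof is to pass to the log canonical model of a one-parameter
family. Its central fiber has extra components lying over the singular point,
and each of them satisfies Langer's inequality. Two points need work:
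\begin{itemize}
\item One has to show that the orbifold Euler number cannot increase in the
limit. We express it through the growth of symmetric differentials, which
specialize.
\item For $\alpha\le\frac12$, several branches of the curve may merge along a whole
curve of the central fiber, and one has to control the poles of the limit
differentials there.
\end{itemize}
The second point cannot be avoided: the best bound for cusps is attained at
$\alpha=0.314\ldots$, whereas $\alpha=\frac12$ gives only the constant $\frac5{16}$.

The lower bound in Theorem \ref{tA} is obtained by composing three deformations.
Two of them are built from triangulations of the sphere in which almost all
vertices have valency six. A direct consequence is the following.

\begin{theorem}\label{tC}
For every $d\ge72$ there is a symplectic curve of degree $d$ in $\C\PP^2$ whose
only singularities are ordinary cusps, at least $\frac{11}{36}d^2-16d$ in number.
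\end{theorem}

We do not determine $\gamma$ exactly, and we do not enumerate multi-cuspidal
curves. Nor do we claim that the curves of Theorem \ref{tC} can be chosen
algebraic.

The standard restriction on deformations is the semicontinuity of the spectrum
\cite{Va,St}, which gives $\gamma\le\frac{23}{72}=0.3194\ldots$ Lower bounds for
homogeneous singularities come from projective plane curves of degree $d$.
Hirano \cite{Hi} constructed such curves with asymptotically $\frac9{32}d^2$
cusps, and Calabri, Paccagnan and Stagnaro \cite{CPS} reached
$\frac{2567}{8640}d^2\approx0.2971d^2$. Baader and Ishikawa \cite{BI} studied a
topological version of the problem; in their work, as in Section \ref{sec-con},
torus links on six strands are the basic building block. Borodzik \cite{Bo} used
knot signatures to prove an inequality of Bogomolov--Miyaoka--Yau type for
deformations of unibranch singularities, and the case $\alpha=1$ of Theorem
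\ref{tB} halves his error term (Corollary \ref{c-M}).

Our method owes much to Wahl, who introduced the volume of a normal surface
singularity \cite{W1} and considered local analogues of the Miyaoka--Yau
inequality for such singularities \cite{W2}. The description of Chern numbers of
singular surfaces by symmetric powers is due to Wahl and Langer (see \cite{La}),
and orbifold symmetric differentials are due to Campana \cite{Ca}. The
construction combines three known devices: the curves $G^2=P^3$ of Zariski and
Segre, Hirano's coverings branched along tangent lines, and polynomial identities
obtained from the Riemann existence theorem, as in \cite{Za}.

Section \ref{sec-pr} recalls orbifold Euler numbers and proves two lemmas about
them. In Section \ref{sec-deg} we study degenerations and prove Theorem
\ref{tB}. Section \ref{sec-up} derives the upper bounds, and Section
\ref{sec-con} contains the construction and the proof of Theorem \ref{tC}.

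\section{Orbifold Euler numbers and symmetric differentials}\label{sec-pr}

\subsection{Definitions and notation}\label{sec-def}

{\bf(1)} A \emph{pair} $(Y,\Delta)$ is a normal projective surface with a
$\Q$-divisor $\Delta=\sum a_iD_i$, $0\le a_i\le1$, such that $K_Y+\Delta$ is
$\Q$-Cartier. We abbreviate ``log canonical'' to lc, and write $\widehat S^m$ for
the reflexive hull of the $m$-th symmetric power. ``Very general'' means outside
a countable set.

We recall Langer's definitions \cite[Sections 1--3]{La}. Let
$g:\widetilde Z\to Z$ be a resolution of a normal projective surface, $z\in Z$, and
$\cF$ a vector bundle on $\widetilde Z$. Let $\chi(z,\cF)$ be the sum of the lengths
at $z$ of $(g_*\cF)^{**}/g_*\cF$ and $R^1g_*\cF$. Let $c_1(z,\cF)$ be the $\Q$-divisor
supported on $g^{-1}(z)$ that has the same degree as $\cF$ on each component of
$g^{-1}(z)$. If $\cF$ has rank two, put
\begin{equation}\label{e-loc}
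c_2(z,\cF)=\frac14c_1(z,\cF)^2+\frac34\liminf_{n\to\infty}
\frac{\chi(z,S^{2n}\cF\otimes(\det\cF)^{-n})}{n^3}.
\end{equation}
The number
\begin{equation}\label{e-c2}
c_2(\cE)=c_2(\cF)-\sum_zc_2(z,\cF)
\end{equation}
depends only on the reflexive sheaf $\cE=(g_*\cF)^{**}$ \cite[1.7]{La}.

Let $\pi:Z\to Y$ be a finite covering, with $Z$ normal and all $\pi^*(a_iD_i)$
integral. Denote by $\pi^*\Omega(\log\Delta)$ the reflexive sheaf generated by
$dx$ and $dy/y^a$ over the general point of each prime divisor $\{y=0\}$, where
$a\ge0$ is its coefficient in $\Delta$ and $x,y$ are local coordinates. The first
Chern class of this sheaf is $\pi^*(K_Y+\Delta)$.

Take a log resolution $\widetilde Y\to Y$, and let $\widetilde\Delta$ be the strict
transform of $\Delta$ plus the reduced exceptional divisor. Take a smooth
Kawamata covering $\widetilde\pi:\widetilde Z\to\widetilde Y$ on which
$\cF=\widetilde\pi^*\Omega(\log\widetilde\Delta)$ is defined, and let
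$\widetilde Z\to Z\to Y$ be the Stein factorization. The \emph{local orbifold Euler
number} at $w\in Y$ is
$$\eo(w;Y,\Delta)=-\frac1{\deg\widetilde\pi}\sum_{z\mapsto w}c_2(z,\cF).$$
It depends only on the analytic germ of the pair. The global number
$\eo(Y,\Delta)$ is the Euler characteristic of $Y$ computed with the following
weights: $\eo(w;Y,\Delta)$ at singular points of $Y$ or of $\Supp\Delta$, $1-a_i$ at
the other points of $D_i$, and $1$ elsewhere. We use three facts.
\begin{enumerate}
\item[(L1)] $c_2(\pi^*\Omega(\log\Delta))=\deg\pi\cdot\eo(Y,\Delta)$
\cite[Theorem 3.6]{La}.
\item[(L2)] If $(Y,\Delta)$ is lc and a multiple of $K_Y+\Delta$ is effective, then
\cite[Theorem 0.1]{La}
$$\beta(Y,\Delta):=3\eo(Y,\Delta)-(K_Y+\Delta)^2\ge0 .$$
\item[(L3)] If $C=\{y^2=x^3\}$ and $\frac16\le\alpha\le\frac56$, then
$\eo(0;\C^2,\alpha C)=\frac32\left(\frac56-\alpha\right)^2$.
\end{enumerate}
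For (L3), the map $(x,y)\mapsto(x^3,y^2)$ of degree $6$ reduces the computation to
three concurrent lines with coefficients $\frac23,\frac12,\alpha$. Their local
number is $\frac14(\frac56-\alpha)^2$; see \cite[Lemma 7.1, Theorem 8.3]{La} and
also \cite{Li}.

\smallskip
{\bf(2)} Let $X$ be a smooth variety and $D$ a $\Q$-divisor with coefficients in
$[0,1]$. The \emph{lc modification} of $(X,D)$ is a projective birational morphism
$Y\to X$ such that $(Y,\Delta)$ is lc and $K_Y+\Delta$ is relatively ample, where
$\Delta$ is the strict transform of $D$ plus the reduced exceptional divisor. It
exists, is unique, and is the relative log canonical model of any log resolution
\cite{OX}. It is an isomorphism over the open set where $(X,D)$ is lc.

Let $S=(C,z)$ be a singularity. On its minimal embedded resolution, denote by $K$
the canonical class, by $\widetilde C$ the strict transform and by $E$ the reduced
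exceptional divisor. We identify divisors with their numerical classes in the
$\Q$-span of the exceptional curves. The resolution dominates the lc modification
$(Y,\Delta)$ of $(\C^2,\alpha C)$, and
\begin{equation}\label{e-Z}
K+\alpha\widetilde C+E=P+N,
\end{equation}
where $P$ is the pull-back of $K_Y+\Delta$ and $N\ge0$ is exceptional. This is the
relative Zariski decomposition. We put $v_\alpha(S)=-P^2$. We put
$e_\alpha(S)=\eo(z;\C^2,\alpha C)$ if the pair is lc, and $e_\alpha(S)=0$ otherwise.
This completes the definition (\ref{e-nu}).

\subsection{Growth of symmetric differentials}

For a pair $(Y,\Delta)$, let $S^m(Y,\Delta)$ be the sheaf of rational symmetric
differentials $\omega$ of degree $m$ such that, at the general point of each prime
divisor $D=\{y=0\}$ of coefficient $a\ge0$,
\begin{equation}\label{e-pole}
\omega=\sum_{j=0}^mg_j\,dx^{m-j}dy^j,\qquad\ord_Dg_j\ge-aj .
\end{equation}
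If $\pi$ is Galois, this is the sheaf of invariant sections of
$\widehat S^m\pi^*\Omega(\log\Delta)$.

\begin{lemma}\label{l-gr}
Let $A$ be a sufficiently large multiple of an ample divisor on $Y$, and
$M=K_Y+\Delta$. Then
$$h^0\big(Y,S^m(Y,\Delta)(mA)\big)=
\frac{m^3}6\big(M^2+3MA+3A^2-\eo(Y,\Delta)\big)+o(m^3).$$
\end{lemma}

{\bf Proof.} {\it Step 1: Existence of a limit.} Let $\cE$ be a rank two reflexive
sheaf with invertible determinant on a normal projective surface $Z$. Let $H$ be
a Cartier divisor such that $\cE(H-H_1)$ is globally generated for some very
ample $H_1$. Put $R_m=H^0(\widehat S^m\cE(mH))$.

Let $\mathcal I_m\subset\widehat S^m\cE(mH)$ be the image of the ordinary symmetric
power. The quotient has finite support. The sheaf $\cO(1)$ on the threefold
$\Proj_Z\bigoplus\mathcal I_m$ is very ample, so Serre vanishing gives
$H^i(\mathcal I_m)=0$ for $i>0$, $m\gg0$. Hence
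$\dim R_m=\chi(\widehat S^m\cE(mH))$ for $m\gg0$.

An inclusion $\cE(H)\subset L\oplus L$, with $L$ a line bundle, makes
$\bigoplus R_m$ a graded linear series on $Z\times\PP^1$, and $R_1$ defines a
birational map. By \cite[Theorem 2.13]{LM}, the sequence $\dim R_m/m^3$ converges.

\smallskip
{\it Step 2: Value of the limit.} Let $g$ be the minimal resolution of $Z$ and
$\cF=(g^*\cE)^{**}$. Write $c_1=c_1(\cE)$ and
$\cF_n=S^{2n}\cF\otimes(\det\cF)^{-n}$. The sheaf $\widehat S^{2n}\cE(2nH)$ is the
reflexive hull of $g_*\cF_n$ twisted by the Cartier divisor $n(c_1+2H)$. The Leray
spectral sequence and Riemann--Roch on $\widetilde Z$ give
$$\dim R_{2n}=\frac{n^3}3\big(c_1(\cF)^2-4c_2(\cF)\big)+n^3(c_1+2H)^2
+\sum_z\chi(z,\cF_n)+O(n^2).$$
By Step 1, $\sum_z\chi(z,\cF_n)/n^3$ converges. Applying this to the surface
obtained from $Z$ by resolving all singular points but one, we see that each
summand converges. So the lower limit in (\ref{e-loc}) is a limit. Using
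(\ref{e-c2}) and $c_1^2=c_1(\cF)^2-\sum_zc_1(z,\cF)^2$, we obtain
\begin{equation}\label{e-R}
\dim R_m=\frac{m^3}6\big(c_1^2+3c_1H+3H^2-c_2(\cE)\big)+o(m^3).
\end{equation}

{\it Step 3: Invariants.} Choose a Galois covering $\pi:Z\to Y$, with group $G$ of
order $s$, such that $\cE=\pi^*\Omega(\log\Delta)$ is defined and $\pi^*M$ is
Cartier. For this it suffices to adjoin roots of finitely many local equations
and take the Galois closure. Put $H=\pi^*A$. Then
$R_m^G=H^0(S^m(Y,\Delta)(mA))$.

Since $A$ is large, we can write $A=A_1+A_2$ so that $\pi^*A_1$ has sections
$u_1,\dots,u_s$ linearly independent over $\C(Y)$, and $\cE(\pi^*A_2)$ has an
invariant section $\eta\ne0$. The elements $\xi_i=u_i\eta\in R_1$ satisfy
$\det(\sigma\xi_i)_{\sigma\in G,\,i}\ne0$ in the domain $\bigoplus R_m$. Therefore
both maps
$$(R_{m-1}^G)^s\to R_m,\quad(r_i)\mapsto\sum_i\xi_ir_i,\qquad
R_m\to(R_{m+1}^G)^s,\quad r\mapsto\Big(\sum_\sigma\sigma(\xi_ir)\Big)_i$$
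are injective. Thus $\dim R_m^G=\frac1s\dim R_m+o(m^3)$, and the lemma follows
from (\ref{e-R}) and (L1).
\proofend

\subsection{Points of the reduced boundary}

\begin{lemma}\label{l-zero}
If $(Y,\Delta)$ is lc and $w$ lies on a component of $\Delta$ of coefficient $1$,
then $\eo(w;Y,\Delta)=0$.
\end{lemma}

{\bf Proof.} We use the notation of Section \ref{sec-def}(1), with a log
resolution that has an exceptional curve over $w$. Since $\Delta\ne0$ near $w$, the
germ $(Y,w)$ is a quotient singularity. So near $w$ there is a function $\varphi$
whose divisor is a positive multiple of $\lfloor\Delta\rfloor$. The form
$d\varphi/\varphi$ has a nonzero residue along every exceptional curve over $w$.
It is therefore a nowhere vanishing section of $\cF$ near the preimage
$F\subset\widetilde Z$ of $w$, and there we have an exact sequence
$$0\to\cO\to\cF\to L\to0,\qquad L=\det\cF .$$
As the pair is lc, $L$ is numerically equivalent along $F$ to an effective
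$\Q$-divisor $B$ supported on $F$. We choose the covering so that $B$ is integral.
Let $\cF'\subset\cF$ be the kernel of $\cF\to L|_B$. It is a vector bundle, and
$$c_2(\cF')=c_2(\cF)-c_1(\cF)B+LB=c_2(\cF).$$
The two bundles define the same reflexive sheaf on $Z$. By (\ref{e-c2}) it is
enough to show that $c_2(z,\cF')=0$ for all $z$ over $w$.

Near $F$, the bundle $\cF'$ is an extension of the numerically trivial line bundle
$L'=L(-B)$ by $\cO$. So $c_1(z,\cF')=0$, and $S^{2n}\cF'\otimes(\det\cF')^{-n}$ has a
filtration with quotients $L'^{\,j}$, $|j|\le n$. On the preimage of an affine
neighborhood of $z$ we have $\chi(z,\cdot)\le h^1_F(\cdot)+h^1(\cdot)$, and the
right-hand side is subadditive in exact sequences. The numbers $h^1(L'^{\,j})$ and
$h^1_F(L'^{\,j})=h^1(K_{\widetilde Z}\otimes L'^{\,-j})$ are bounded independently of
$j$. Indeed, by the Grauert--Riemenschneider vanishing theorem they can be
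computed on one fixed cycle supported on $F$, and the degrees on its components
do not depend on $j$. Hence the numerator in (\ref{e-loc}) is $O(n)$.
\proofend

\begin{corollary}\label{c-beta}
Let $C\subset\PP^2$ be a reduced curve of degree $n$, and let $(Y,\Delta)$ be the lc
modification of $(\PP^2,\alpha C)$. Then
$$\beta(Y,\Delta)=9+3\alpha(n^2-3n)-(\alpha n-3)^2-3\sum_{z\in\Sing C}\nu_\alpha(C,z).$$
\end{corollary}

{\bf Proof.} By Lemma \ref{l-zero}, all points of the exceptional curves have
weight zero. The topological Euler characteristic of $C$ is $3n-n^2+\sum\mu$. Hence
$$\eo(Y,\Delta)=3+\alpha(n^2-3n)-\sum_z(\alpha\mu+1-\alpha-e_\alpha).$$
Also $(K_Y+\Delta)^2=(\alpha n-3)^2-\sum_zv_\alpha$.
\proofend

\section{Degenerations of pairs}\label{sec-deg}

\subsection{Collision of branches}

Let $G\in\C[[s,y,\lambda]]$, $c,e\in s\C[[s]]$ and $b>0$. Expand
$G=\sum G_{lj}(s)(y-c)^l(\lambda-e)^j$ and put
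$$w_b(G;c,e)=\min\{l+bj\ :\ G_{lj}\ne0\}.$$
In the application, $y=c$ will be a branch of the boundary and $e$ its slope.

\begin{lemma}\label{l-col}
Let $c_1,\dots,c_k\in s\C[[s]]$ be distinct, and let $e_1,\dots,e_k\in s\C[[s]]$
satisfy
\begin{equation}\label{e-lip}
\ord_s(e_i-e_j)\ge\ord_s(c_i-c_j)\quad\text{for all }i\ne j .
\end{equation}
Let $a_1,\dots,a_k$ be positive rational numbers with sum $a\le1$, and let $m\ge0$.
If $w_{a_i}(G;c_i,e_i)\ge ma_i$ for all $i$, then $G_0=G|_{s=0}$ satisfies
$w_a(G_0;0,0)\ge ma$.
\end{lemma}

{\bf Proof.} We use induction on $k$. For $k=1$ it is enough to set $s=0$ in the
expansion. Let $k>1$ and $G_0\ne0$. After a translation, $c_1=e_1=0$. Put
$\rho=\min_{i>1}\ord_sc_i>0$. Replacing $s$ by a root, we may assume that $a\rho$ is
an integer. Write
$$G(s,s^\rho Y,s^{a\rho}\Lambda)=s^W\widetilde G,\qquad
\widetilde G\in\C[Y,\Lambda][[s]],\qquad H=\widetilde G|_{s=0}\ne0 .$$
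Every monomial $Y^l\Lambda^j$ of the polynomial $H$ satisfies
\begin{equation}\label{e-H}
l+aj\le W/\rho\le w_a(G_0;0,0).
\end{equation}

Put $\tilde c_i=c_i/s^\rho$ and $\tilde e_i=e_i/s^{a\rho}$. Since $a\le1$, these are
power series and still satisfy (\ref{e-lip}). The coefficients of the expansion
of $\widetilde G$ at $(\tilde c_i,\tilde e_i)$ differ from those of $G$ at
$(c_i,e_i)$ by powers of $s$. So the weighted orders are unchanged.

Divide the indices into groups according to the value $\zeta=\tilde c_i(0)$. By the
choice of $\rho$ there are at least two groups. By (\ref{e-lip}), the value
$\varepsilon_\zeta=\tilde e_i(0)$ is constant in each group. Let $b_\zeta$ be the
sum of the $a_i$ in the group. The induction hypothesis, applied at the point
$(\zeta,\varepsilon_\zeta)$, shows that every monomial
$(Y-\zeta)^l(\Lambda-\varepsilon_\zeta)^j$ of $H$ satisfies $l+b_\zeta j\ge mb_\zeta$.

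Now let $j=\deg_\Lambda H$, and let $h(Y)$ be the coefficient of $\Lambda^j$. It is
also the coefficient of $(\Lambda-\varepsilon_\zeta)^j$, so
$\ord_\zeta h\ge b_\zeta(m-j)$. Summing over the groups gives $\deg h\ge a(m-j)$.
Applying (\ref{e-H}) to the monomial $Y^{\deg h}\Lambda^j$ finishes the proof.
\proofend

\subsection{Semicontinuity of the orbifold Euler number}

Let $\phi:\cY\to T$ be a flat projective morphism with connected fibers from a
normal threefold to a smooth curve, and let $o\in T$. Let $\Delta$ be a
$\Q$-divisor with coefficients in $[0,1]$, whose components dominate $T$, and such
that $K_\cY+\Delta$ is $\Q$-Cartier. Assume that the fiber $\cY_o$ is reduced and
that, at the general point of every curve $\Gamma\subset\cY_o$,
\begin{enumerate}
\item[(a)] either $\cY_o$ is smooth and $\Gamma$ has coefficient at most $1$ in
$\Delta|_{\cY_o}$,
\item[(b)] or $\cY_o$ has two smooth transversal branches and
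$\Gamma\not\subset\Supp\Delta$.
\end{enumerate}
Let $Y_0,\dots,Y_h$ be the normalizations of the components of $\cY_o$. Let
$\Delta_j$ be the pull-back of $\Delta$ to $Y_j$ plus the reduced preimage of the
double curves. By adjunction, $K_{Y_j}+\Delta_j$ is the pull-back of
$K_\cY+\Delta$.

\begin{theorem}\label{t-sp}
For very general $t\in T$,
$$(K_{\cY_t}+\Delta_t)^2=\sum_j(K_{Y_j}+\Delta_j)^2,\qquad
\eo(\cY_t,\Delta_t)\ge\sum_j\eo(Y_j,\Delta_j).$$
\end{theorem}

{\bf Proof.} Shrink $T$ so that the other fibers are normal and $o$ is the divisor
of a function, also denoted by $t$. Let $A$ be a relatively ample divisor.
Intersection numbers of $K_\cY+\Delta$ and $A$ are the same on all fibers, and on
$\cY_o$ they are the sums of the numbers on the $Y_j$. This gives the first
formula. By Lemma \ref{l-gr}, the second one will follow if we show that
\begin{equation}\label{e-h0}
h^0\big(S^m(\cY_t,\Delta_t)(mA)\big)\le\sum_jh^0\big(S^m(Y_j,\Delta_j)(mA)\big)
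\end{equation}
for all $t$ outside a finite set depending on $m$ and $A$.

Let $\mathcal S$ be the reflexive sheaf of rational relative symmetric
differentials of degree $m$ on $\cY$ that satisfy (\ref{e-pole}) along the
components of $\Delta$ and are regular along all other prime divisors. Its
restriction to a general fiber is $S^m(\cY_t,\Delta_t)$. So for general $t$ the
left-hand side of (\ref{e-h0}) is the rank of the vector bundle
$\phi_*\mathcal S(mA)$. A section that vanishes at the general point of every
$Y_j$ is divisible by $t$, because $\cY_o$ is reduced. It remains to show that a
local section $\omega$ of $\mathcal S$ restricts to a section of
$S^m(Y_j,\Delta_j)$. We check this in analytic coordinates at the general point of
a curve $\Gamma\subset\cY_o$.

\smallskip
{\it Case (b).} By the Morse lemma with parameters, $\cY$ is given by $uv=t^n$ in
coordinates $u,v,x,t$. Outside $\Gamma$, the forms $dx$ and $du/u=-dv/v$ are a basis
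of $\Omega_{\cY/T}$. Since $\cY$ is normal,
$\omega=\sum g_j\,dx^{m-j}(du/u)^j$ with holomorphic $g_j$. Its restriction to each
branch satisfies (\ref{e-pole}) with $a=1$.

\smallskip
{\it Case (a).} Choose coordinates $x,y,t$ with $\Gamma=\{y=t=0\}$. If
$\Gamma\not\subset\Supp\Delta$, then $\omega$ is regular. Otherwise $\Supp\Delta$ is
given by a Weierstrass polynomial in $y$. At a general point of $\Gamma$ this
polynomial restricts to a power of $y$ at $t=0$, and its discriminant is a power
of $t$ times a unit. So after a substitution $t=s^n$, the support of $\Delta$
splits into branches $y=c_i(x,s)$, $1\le i\le k$, with $c_i(x,0)=0$. Each difference
$c_i-c_j$ divides the discriminant, hence is a power of $s$ times a unit. It
follows that the slopes $e_i=\partial c_i/\partial x$ satisfy (\ref{e-lip}) for
each fixed $x$. Let $a_i$ be the coefficients of the branches. Their sum $a\le1$ is
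the coefficient of $\Gamma$ in $\Delta|_{\cY_o}$.

Condition (\ref{e-pole}) is a lower bound for a monomial valuation. It therefore
holds for a differential if and only if it holds for a power of it, and we may
assume that all $ma_i$ are integers. Write $\omega=\sum g_j\,dx^{m-j}dy^j$ and put
$$G=\prod_{i=1}^k(y-c_i)^{ma_i}\cdot\sum_jg_j\lambda^j .$$
This is a polynomial in $\lambda$ with holomorphic coefficients. Fix $x$. Since
$d(y-c_i)=dy-e_i\,dx$, condition (\ref{e-pole}) along the $i$-th branch gives
$w_{a_i}(G;c_i,e_i)\ge ma_i$. By Lemma \ref{l-col}, the series
$G_0=y^{ma}\sum_jg_j|_{s=0}\,\lambda^j$ has $w_a(G_0;0,0)\ge ma$. This means that
$\ord_y(g_j|_{s=0})\ge-aj$, as required.
\proofend

\subsection{Proof of Theorem \ref{tB}}\label{sec-pf}

\begin{theorem}\label{t-gl}
Let $\cC\subset\PP^2\times T$ be a flat family of reduced curves over a smooth
irreducible curve $T$, and let $o\in T$. For very general $t\in T$,
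$$\sum_{z\in\Sing C_t}\nu_\alpha(C_t,z)\le\sum_{z\in\Sing C_o}\nu_\alpha(C_o,z).$$
\end{theorem}

{\bf Proof.} We may shrink $T$ around $o$ and make a finite base change. Put
$X=\PP^2\times T$. By semistable reduction \cite[Theorem 7.17]{KM}, we may assume
that $(X,\alpha\cC+X_o)$ has a log resolution with reduced fiber over $o$. Let
$\psi:\cY\to X$ be the lc modification of this pair. Every prime divisor of $\cY$
appears on the resolution, so $\cY_o$ is reduced. After shrinking $T$, the boundary
on $\cY$ is $\Delta+\cY_o$, where $\Delta$ is $\alpha$ times the strict transform of
$\cC$ plus the exceptional divisors dominating $T$. As $(\cY,\Delta+\cY_o)$ is lc,
the central fiber is semi-log canonical \cite[Theorem 2.3]{Ko}. In particular,
conditions (a), (b) hold, and all $(Y_j,\Delta_j)$ are lc.

Write
$$K_\cY+\Delta+\cY_o=\psi^*(K_X+\alpha\cC+X_o)-B$$
with $B$ exceptional. The divisor $-B$ is $\psi$-ample, so every curve contracted
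by $\psi$ lies in $\Supp B$. Hence, for general $t$, all exceptional curves of
$\cY_t\to\PP^2$ have coefficient $1$ in $\Delta_t$. So $(\cY_t,\Delta_t)$ is the lc
modification of $(\PP^2,\alpha C_t)$.

Let $Y_0$ be the component birational to $X_o$. A curve contracted by
$Y_0\to\PP^2$ maps into $\Supp B$. It therefore lies over another component of
$\cY_o$ or over a component of $\Delta$ of coefficient $1$. In both cases it has
coefficient $1$ in $\Delta_0$. Moreover, $\psi$ is an isomorphism near
$X_o\setminus\Sing C_o$. Thus $(Y_0,\Delta_0)$ is the lc modification of
$(\PP^2,\alpha C_o)$.

The other components $Y_j$ are mapped to points of $\Sing C_o$. So
$K_{Y_j}+\Delta_j$ is ample for $j\ge1$, and $\beta(Y_j,\Delta_j)\ge0$ by (L2).
Theorem \ref{t-sp} now gives
$$\beta(\cY_t,\Delta_t)\ge\sum_j\beta(Y_j,\Delta_j)\ge\beta(Y_0,\Delta_0),$$
and Corollary \ref{c-beta} turns this into the required inequality.
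\proofend

{\bf Proof of Theorem \ref{tB}.} By finite determinacy and Bertini's theorem, for
$n\gg0$ there is a plane curve $C_o$ of degree $n$ whose only singular point is
analytically equivalent to $S$, and the curves of degree $n$ induce a versal
deformation of this point. Applying Theorem \ref{t-gl} to a general pencil
through $C_o$, we see that $\nu_\alpha(S)\ge0$ for every $S$.

The curves of degree $n$ with $r$ distinct singular points of types
$S_1,\dots,S_r$ form a constructible set. If $S\to S_1+\dots+S_r$, its closure
contains $C_o$. So there is a family over a smooth curve with special member $C_o$
and general member in this set. Apply Theorem \ref{t-gl} and drop the nonnegative
terms coming from the other singular points of $C_t$.
\proofend

Topological types also define constructible sets \cite{GLS2}. So the same proof
works when the $S_i$ are topological types on which $\nu_\alpha$ is constant. By
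(\ref{e-Z}), this is the case when $\alpha$ exceeds the log canonical threshold
of $S_i$. By Lemma \ref{l-zero}, it is always the case for $\alpha=1$.

\section{Upper bounds}\label{sec-up}

{\bf Proof of Theorem \ref{tA}(ii).} Let $\alpha$ be rational with
$\frac27<\alpha<\frac56$. Since $m_1\ge7$, the pair $(\C^2,\alpha C)$ is not lc, so
$e_\alpha(S)=0$. We estimate $v_\alpha(S)$ from below.

Let $\langle\,,\rangle$ be minus the intersection form on the span of the
exceptional curves. The total transforms $E_j^*$ of the exceptional curves of the
successive blow-ups form an orthonormal basis, in which
$$K=\sum_jE_j^*,\qquad\widetilde C=-\sum_jm_jE_j^*,\qquad E=\sum_j(1-p_j)E_j^* .$$
Here $p_j\in\{0,1,2\}$ is the number of exceptional curves through the $j$-th
center, and $p_1=0$. Let $b=E\widetilde C$ be the number of branches, and put
$$\Sigma=\sum_jm_j^2,\qquad
\theta=-\langle K+E,\widetilde C\rangle=\sum_jm_j+b=\sum_j(2-p_j)m_j\ge2m_1\ge14 .$$
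Milnor's formula $\mu=\sum m_j(m_j-1)-b+1$ reads $\mu=\Sigma-\theta+1$. Since
$N\widetilde C\ge0$, formula (\ref{e-Z}) gives
$\langle P,\widetilde C\rangle\ge\alpha\Sigma-\theta$. Hence
$$v_\alpha(S)=\langle P,P\rangle\ge2\alpha\langle P,\widetilde C\rangle
-\alpha^2\langle\widetilde C,\widetilde C\rangle\ge\alpha^2\Sigma-2\alpha\theta,$$
and therefore
$$\nu_\alpha(S)\le\Big(\alpha-\frac{\alpha^2}3\Big)\Sigma-\frac{\alpha\theta}3+1 .$$
By (L3), $\nu_\alpha(A_2)=1+\alpha-\frac32(\frac56-\alpha)^2
=\frac1{24}(84\alpha-36\alpha^2-1)$. So Theorem \ref{tB} yields
$$(84\alpha-36\alpha^2-1)\,k\le8\alpha(3-\alpha)\Sigma-8(\alpha\theta-3).$$
By continuity this also holds at $\alpha=(\sqrt{73}-1)/24=0.3143\ldots$ At this
value $\alpha\theta>3$ and
$$\frac{8\alpha(3-\alpha)}{84\alpha-36\alpha^2-1}=\frac{125+\sqrt{73}}{432},$$
which proves that $k<\gamma_+\Sigma$.
\proofend

For $x^p+y^q$ the multiplicities come from the Euclidean algorithm, and
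$\Sigma=pq$. Thus
\begin{equation}\label{e-up}
K(p,q)<\gamma_+pq\qquad\text{for }p,q\ge7 .
\end{equation}

The case $\alpha=1$ of Theorem \ref{tB} also has a simple form. The $M$-number of
a unibranch singularity \cite{Or} is $M=K(K+\widetilde C+E)-N^2$, with $N$ taken from
(\ref{e-Z}) for $\alpha=1$. The following inequality was proved in \cite{Bo} with
$8g+2R+\frac29$ on the right.

\begin{corollary}\label{c-M}
Suppose that a unibranch singularity $S$ deforms to a curve of geometric genus
$g$ whose singular points are $R$ nodes and unibranch points of topological types
$S_1,\dots,S_r$. Then $\sum_iM(S_i)-M(S)\le4g+R$.
\end{corollary}

{\bf Proof.} For a unibranch singularity we have $E(K+E)=-2$, $E\widetilde C=1$ and
$\widetilde C(K+\widetilde C)=-\mu$. Hence $(\widetilde C+E)(K+\widetilde C+E)=-\mu$
and $P^2=M-\mu$, so that $3\nu_1=2\mu+M$. For a node $\nu_1=1$. By Theorem \ref{tB}
and the remark at the end of Section \ref{sec-pf},
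$$\sum_i\big(2\mu(S_i)+M(S_i)\big)+3R\le2\mu(S)+M(S).$$
It remains to substitute the genus formula $\mu(S)=2g+2R+\sum_i\mu(S_i)$.
\proofend

\section{Construction of deformations with many cusps}\label{sec-con}

We use two standard facts.

\smallskip
{\it (D1) Let $F=ax^p+by^q+\sum_{i/p+j/q<1}a_{ij}x^iy^j$ with $ab\ne0$. If the curve
$\{F=0\}\subset\C^2$ has singular points $S_1,\dots,S_r$, then
$\{x^p+y^q=0\}\to S_1+\dots+S_r$.}

Indeed, consider the family $t^{pq}F(x/t^q,y/t^p)$.

\smallskip
{\it (D2) In a relation $S\to S_1+\dots+S_r$, each $S_i$ may be replaced by any
collection of singularities into which it deforms.}

Indeed, by openness of versality the singular points of a nearby fiber of a
versal deformation deform independently (see \cite{GLS}).

\smallskip
Applying (D1) to $x^p+y^q(y-1)^{q'}$, and then (D2), we get
\begin{equation}\label{e-add}
K(p,q+q')\ge K(p,q)+K(p,q').
\end{equation}
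Clearly $K(p,q)=K(q,p)$. So $K$ is superadditive and nondecreasing in each
variable.

\begin{lemma}\label{l-J}
$K(6,3)\ge4$.
\end{lemma}

{\bf Proof.} We use the classical identity attached to the Hesse pencil: the
polynomials $a=1+8x^3$ and $b=1-20x^3-8x^6$ satisfy
$$a^3-b^2=64x^3(1-x^3)^3 .$$
So the discriminant of $F=y^3-3ay+2b$ with respect to $y$ has four triple roots.
At each of them $a\ne0$, so exactly two roots of $F$ come together, and the curve
$F=0$ has an ordinary cusp. Now apply (D1).
\proofend

\begin{lemma}\label{l-B}
For every $e\ge6$ there are pairwise coprime polynomials $P,B,A\in\C[x]$ of degrees
$2e$, $3e-1$, $6e$ such that
$$P^3-B^2=A,$$
$P$ has only simple roots, and $A$ has at least $e-6$ roots of multiplicity exactly
six.
\end{lemma}

{\bf Proof.} Write $e+2=3j+\varepsilon$ with $\varepsilon\in\{0,1,2\}$. Stack $j-1$
triangular antiprisms on top of one another. The boundary is a triangulated
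sphere with $3j$ vertices, and the $3(j-2)$ vertices not on the two end faces have
valency six. Subdivide $\varepsilon$ of the end faces into three triangles each. We
obtain a triangulation with $e+2$ vertices, $3e$ edges and $2e$ faces, in which
$3(j-2)\ge e-6$ vertices have valency six.

Its barycentric subdivision defines a branched covering $S^2\to\PP^1$ of degree
$6e$. The centers of the faces lie over $0$ with ramification index $3$. The
midpoints of the edges lie over $1$ with index $2$. The vertices lie over $\infty$
with index equal to their valency. By the Riemann existence theorem this covering
is a rational function. Choose the coordinate $x$ so that $x=\infty$ is the
midpoint of an edge. Then the function is $P^3/A$, with $P$ and $A$ coprime of
degrees $2e$ and $6e$. The polynomial $P^3-A$ has degree $6e-2$ and only double
roots, so it is a square $B^2$.
\proofend

\begin{lemma}\label{l-rec}
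For all $e\ge6$ and $n\ge2$,
$$K(6e,2n)\ge2en+(e-6)K(6,n).$$
\end{lemma}

{\bf Proof.} With the polynomials of Lemma \ref{l-B}, put
$$F=\big(y^n+B(x)\big)^2-P(x)^3=y^n\big(y^n+2B(x)\big)-A(x).$$
This polynomial is as in (D1), with $(p,q)=(6e,2n)$.

There are $2en$ points where $P(x)=0$ and $y^n=-B(x)$. At each of them $y\ne0$, so
$P$ and $y^n+B$ are local coordinates. By the first expression for $F$, these
points are ordinary cusps.

Let $x_0$ be a root of $A$ of multiplicity six. The function $y^n+2B$ is a unit at
$(x_0,0)$, so $(-A)^{1/6}$ and $y(y^n+2B)^{1/n}$ are local coordinates there. By the
second expression for $F$, the singularity at this point is analytically
equivalent to $x^6+y^n$. Now apply (D1) and (D2).
\proofend

{\bf Proof of Theorem \ref{tA}(i).} Lemma \ref{l-rec} with $n=3$ and Lemma
\ref{l-J} give, for $f\ge6$,
$$K(6,6f)=K(6f,6)\ge6f+4(f-6)=10f-24 .$$
Applying Lemma \ref{l-rec} again, now with $n=6f$, we get for $e,f\ge6$
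$$K(6e,12f)\ge12ef+(e-6)(10f-24)\ge22ef-24e-60f .$$
For $p,q\ge72$ take $e=\lfloor p/6\rfloor$ and $f=\lfloor q/12\rfloor$. Then
$$K(p,q)\ge22\Big(\frac{pq}{72}-\frac p6-\frac q{12}\Big)-4p-5q
\ge\frac{11}{36}pq-8(p+q).$$

By (\ref{e-add}) and (\ref{e-up}), for all $p,q\ge1$ we have
$K(p,q)\le\frac1{49}K(7p,7q)<\gamma_+pq$. Finally, (\ref{e-add}) gives
$K(p,q)\ge\lfloor p/p_0\rfloor\lfloor q/q_0\rfloor K(p_0,q_0)$ for any $p_0,q_0$.
Hence $K(p,q)/pq$ tends to its supremum as $p,q\to\infty$.
\proofend

{\bf Proof of Theorem \ref{tC}.} The polynomial $f=x^d+y^d$ defines a union of $d$
concurrent lines in $\C\PP^2$. By Theorem \ref{tA}(i) and openness of versality,
there are polynomials $F$, arbitrarily close to $f$ on a fixed Milnor ball, whose
zero set in the ball has at least $\frac{11}{36}d^2-16d$ cusps and no other
singular points. Let $\chi$ be a smooth function supported in the ball and equal
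to $1$ near the origin. Inside the ball, replace $\{f=0\}$ by
$\{f+\chi\cdot(F-f)=0\}$. The new surface is a complex curve where $\chi$ is locally
equal to $0$ or $1$, and this region contains all the cusps. Elsewhere it is
$C^1$-close to a smooth complex curve, hence smooth and symplectic. Its degree is
$d$, since it is unchanged near the line at infinity.
\proofend

\begin{thebibliography}{99}

\bibitem{BI} S. Baader and M. Ishikawa. Combinatorial cusp count and clover
invariants. arXiv:2404.12122.

\bibitem{Bo} M. Borodzik. Deformations of singularities of plane curves.
Topological approach. arXiv:0907.4129.

\bibitem{CPS} A. Calabri, D. Paccagnan, and E. Stagnaro. Plane algebraic curves
with many cusps, with an appendix by E. Shustin. {\it Ann. Mat. Pura Appl.}
{\bf 193} (2014), 909--921.

\bibitem{Ca} F. Campana. Orbifoldes g\'eom\'etriques sp\'eciales et classification
bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes. {\it J. Inst. Math.
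Jussieu} {\bf 10} (2011), 809--934.

\bibitem{GaS} Y. Ganor and E. Shustin. Enumeration of unicuspidal curves of any
degree and genus on toric surfaces. Preprint, arXiv, 2018.

\bibitem{GLS} G.-M. Greuel, C. Lossen, and E. Shustin. {\it Introduction to
singularities and deformations}. Springer, 2007.

\bibitem{GLS2} G.-M. Greuel, C. Lossen, and E. Shustin. {\it Singular algebraic
curves}. Springer, 2018.

\bibitem{GrS} G.-M. Greuel and E. Shustin. Plane algebraic curves with prescribed
singularities. arXiv:2008.02640.

\bibitem{Hi} A. Hirano. Construction of plane curves with cusps. {\it Saitama
Math. J.} {\bf 10} (1992), 21--24.

\bibitem{Ko} J. Koll\'ar. {\it Families of varieties of general type}. Cambridge
Univ. Press, 2023.

\bibitem{KM} J. Koll\'ar and S. Mori. {\it Birational geometry of algebraic
varieties}. Cambridge Univ. Press, 1998.

\bibitem{La} A. Langer. Logarithmic orbifold Euler numbers of surfaces with
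applications. {\it Proc. London Math. Soc.} {\bf 86} (2003), 358--396;
arXiv:math/0012180.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}. Convex bodies associated to
linear series. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 42} (2009), 783--835.

\bibitem{Li} C. Li. On the stability of extensions of tangent sheaves on
K\"ahler--Einstein Fano/Calabi--Yau pairs. arXiv:1803.01734.

\bibitem{OX} Y. Odaka and C. Xu. Log-canonical models of singular pairs and its
applications. {\it Math. Res. Lett.} {\bf 19} (2012), 325--334.

\bibitem{Or} S. Yu. Orevkov. On rational cuspidal curves, I. {\it Math. Ann.}
{\bf 324} (2002), 657--673.

\bibitem{St} J. H. M. Steenbrink. Semicontinuity of the singularity spectrum.
{\it Invent. Math.} {\bf 79} (1985), 557--565.

\bibitem{Va} A. N. Varchenko. On the semicontinuity of the spectrum and an upper
bound for the number of singular points of projective hypersurfaces. {\it Soviet
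Math. Dokl.} {\bf 27} (1983), 735--739.

\bibitem{W1} J. Wahl. A characteristic number for links of surface singularities.
{\it J. Amer. Math. Soc.} {\bf 3} (1990), 625--637.

\bibitem{W2} J. Wahl. Miyaoka--Yau inequality for normal surfaces and local
analogues. {\it Contemp. Math.} {\bf 162} (1994), 381--402.

\bibitem{Za} U. Zannier. On Davenport's bound for the degree of $f^3-g^2$ and
Riemann's existence theorem. {\it Acta Arith.} {\bf 71} (1995), 107--137.

\end{thebibliography}

\end{document}
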